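\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}_2}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Zero-Error Source Coding with Compound Side Information Has No Single-Letter Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
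\maketitle

\begin{abstract}
We consider zero-error variable length coding of a memoryless source. The side information at the decoder is produced by one of two memoryless channels, and neither terminal knows which. We show that the optimal rate has no single-letter characterization. For one fixed pair of channels, we construct a curve $P_t$ of source distributions on which a simple scheme of constant rate is optimal if and only if the real parameter $t$ is an integer. This rules out every formula that optimizes entropies over a fixed number of source letters and bounded auxiliary alphabets, with any nesting of maxima and minima. The same conclusion follows for the Sperner capacity of a directed graph within a type, and for the zero-error rate region for exchanging such sources through a bidirectional relay. The construction comes from a general theorem, which represents the rank inequalities among finitely many idempotents of a finitely presented algebra by a single finite source. The case of one known channel, where the optimal rate is the complementary graph entropy, remains open.
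\end{abstract}

\section{Introduction}

When a vanishing probability of error is allowed, source coding with side information at the decoder has a single-letter solution. When no error is allowed, only limiting expressions are known. Witsenhausen \cite{Witsenhausen} gave one for fixed length codes, and Alon and Orlitsky \cite{AlonOrlitsky} gave one for variable length codes. Koulgi et al.\ \cite{Koulgi} identified the second with the complementary graph entropy of K\"orner and Longo \cite{KornerLongo}. Marton \cite{Marton} showed that this quantity is the source entropy minus the Shannon capacity of a graph within a type. No single-letter formula has been found for any of them.

The difficulty passes to networks. In the bidirectional relay network of Ravi and Dey \cite{RaviDey}, nodes A and B observe correlated sources and communicate through a relay. The zero-error rate of the broadcast link, taken alone, has a single-letter formula. Each uplink, however, contains a side information problem, and for general supports \cite{RaviDey} gives only a multiletter region and an inner bound. It is natural to ask whether single-letter formulas for such problems exist at all.

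We answer this question in the negative when the side information comes from one of two memoryless channels. The channel is fixed for the whole block and is unknown to both terminals. Thus the model differs from the classical one by a single unknown bit.

Compound models are well established in zero-error information theory. If the decoder knows the channel, the optimal rate is the largest of the individual rates \cite{Simonyi,Tuncel}. If it does not, directed graphs appear. Nayak and Rose \cite{NayakRose} showed that the zero-error capacity of a compound channel is then described by the Sperner capacity of Gargano, K\"orner and Vaccaro \cite{GKV}. The Sperner capacity within a type is the basic quantity in their theory of graph families, and it also enters the directed version of Witsenhausen's rate \cite{SimonyiToth}.

Several negative results are known for other models. Capacity is uncomputable for channels with memory \cite{Elkouss} and for Gaussian networks \cite{Gaussian}, and Agarwal \cite{Agarwal} excluded a class of finite-letter formulas for Markov channels. The entropy region and the linear rank cones have recently been shown not to be semialgebraic \cite{Entropy,RankCones}. For graph capacities, the finite block behaviour is known to be very irregular \cite{AlonLubetzky,Chen}, but this does not preclude a formula for the limit. We know of no earlier proof that the Shannon or Sperner capacity of a finite graph lacks a finite-letter formula. Formulas with auxiliary variables of \emph{unbounded} size exist in great generality \cite{Li,SalekSmith}, and our result does not concern them.

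Our proof uses several known ideas. The converse is the rank bound of Haemers \cite{Haemers} in its fractional form \cite{BukhCox}; rank bounds were applied to directed graphs in \cite{Calderbank,Blokhuis}. It is also known that triangular families are asymptotically as good as codes for Sperner capacity (see \cite{Calderbank,Bunte}). Algebras have been encoded in matroids by von Staudt constructions \cite{KPY}, and integers have been encoded as the corners of a convex region in \cite{HatamiNorin}. The new step is an achievability result. It turns an arbitrarily long algebraic derivation into a code over an alphabet that is fixed in advance.

\subsection{Contributions and organization of the paper}

Our results are the following.
\begin{itemize}
\item For one pair of channels and a two-parameter family of source distributions, we determine exactly when a simple fixed length scheme is optimal. The answer is a polygon with infinitely many sides (Theorem~\ref{Thm_Main}).
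\item We deduce that the optimal rate and the Sperner capacity within a type have no finite-letter formula (Corollary~\ref{Cor_Formula}). The same holds for the zero-error exchange region of the relay network with this compound source (Corollary~\ref{Cor_Relay}).
\item We associate a finite source with every finitely presented algebra over $\bF$. Representations of the algebra give converses for this source, and rank inequalities give codes (Theorem~\ref{Thm_Algebra}).
\end{itemize}
We do not settle the case of a single known channel. Remark~\ref{Rem_Undirected} identifies the step that needs two.

Section~\ref{Sec_Def} contains the problem formulation and definitions, and Section~\ref{Sec_Results} states the results. Theorem~\ref{Thm_Algebra} is proved in Section~\ref{Sec_Algebra} and is applied in Section~\ref{Sec_Main} to prove the other results. Section~\ref{Sec_Conclusion} concludes the paper.

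\section{Problem formulation and preliminaries}
\label{Sec_Def}

All alphabets are finite, and logarithms are to the base 2.

\subsection{Zero-error coding with compound side information}

\noindent\underline{Side Information Problem:} The encoder observes $X^n$, drawn i.i.d.\ from a distribution $P$ with full support on $\cX$. The decoder observes the output $Y^n$ of a memoryless channel $W_s$ with input $X^n$, where $s\in\{1,2\}$ is fixed and unknown. A code consists of maps
$$\phi:\cX^n\longrightarrow\{0,1\}^*,\qquad \psi:\phi(\cX^n)\times\cY^n\longrightarrow\cX^n .$$
The range of $\phi$ must be prefix free, and $\psi(\phi(x^n),y^n)=x^n$ must hold whenever $W_s^n(y^n|x^n)>0$ for some $s$. The optimal rate $R^*(P)$ is the infimum of $\frac1n \mathbb{E}|\phi(X^n)|$ over all $n$ and all codes.

\noindent\underline{Relay Network:} Node A observes $X^n$ and node B observes $Y^n$. They send prefix free messages to a relay at rates $R_A$ and $R_B$, and the relay broadcasts a message at rate $R_C$ \cite{RaviDey}. Each node must recover the other's sequence without error for both values of $s$. A rate is the expected length per letter, maximized over $s$. The \emph{exchange region} is the closure of the set of achievable triples.

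\subsection{Finite-letter formulas}

We use a broad notion of formula, which makes the negative result stronger.

\begin{definition}
\label{Def_Formula}
A subset of $\mathbb{R}^d$ is \emph{finite-letter} if it is defined by a first-order formula over $(\mathbb{R},+,\cdot,<,\exp)$, with arbitrary real constants. A function is finite-letter if its graph is.
\end{definition}

Shannon and R\'enyi entropies on a fixed alphabet are finite-letter. So are Markov, support, rank and positive semidefiniteness constraints of a fixed size. The class is closed under composition, and under suprema and infima over finite-letter sets. It therefore contains every single-letter or $j$-letter expression, for fixed $j$, whose auxiliary alphabets are bounded in terms of the alphabets of the problem.

We use the theorem of Wilkie \cite{Wilkie} that this structure is o-minimal: \emph{every finite-letter subset of $\mathbb{R}$ is a finite union of points and intervals}. Our conclusions hold equally for any larger class of formulas with this property.

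\subsection{Graph theoretic definitions}
\label{Sec_Graph}

Let $D$ be a directed graph without loops, with vertex set $\cX$ and arc set $E(D)$. For two words of the same length, we write $x^n\to\tilde x^n$ if $(x_i,\tilde x_i)\in E(D)$ for some $i$.

\begin{definition}
A set $\cC\subseteq\cX^n$ is \emph{separated} if $c\to c'$ for every ordered pair of distinct words $c,c'\in\cC$. A sequence of words $c_1,\ldots,c_K\in\cX^n$ is \emph{triangular} if $c_j\to c_i$ whenever $j>i$.
\end{definition}

Let $\omega_n(D,P,\delta)$ be the largest size of a separated set in $\cX^n$ whose words have types within $\ell_1$ distance $\delta$ of $P$. The \emph{Sperner capacity within the type $P$} is
$$C(D,P)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\omega_n(D,P,\delta).$$

The \emph{channels of $D$} have the output alphabet $\cY=(\cX\times\cX)\setminus E(D)$. On input $x$, the channel $W_1$ outputs a uniformly chosen element of $\cY$ with first component $x$. The channel $W_2$ does the same with the second component. The decoder therefore sees two words, one of which is $X^n$, and does not know which. Distinct words $c,c'$ can appear together, in this order, exactly when $c\not\to c'$. Hence an encoder admits a zero-error decoder if and only if each of its classes $\phi^{-1}(\cdot)$ is separated. From now on $R^*$ refers to the channels of a directed graph.

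\begin{example}
\label{Ex_Weight}
Let $\cX=\{0,1\}$ and $E(D)=\{(1,0)\}$. The decoder sees two binary words, the first of which is componentwise at most the second. The Hamming weight of $X^n$ tells it which word is the source, so $R^*(P)=0$. If $s$ could change from letter to letter, any two words would be confusable and the optimal rate would be $H(P)$.
\end{example}

The next lemma is the directed form of known facts \cite{Marton,Koulgi}. A proof is given in the appendix.

\begin{lemma}
\label{Lem_Folklore}
\begin{enumerate}[(a)]
\item $C(D,\cdot)$ is concave. If a random word $U$ is supported on a separated subset of $\cX^n$, and $Q_U$ is the average of its $n$ marginals, then $C(D,Q_U)\ge H(U)/n$.
\item $R^*(P)=H(P)-C(D,P)$.
\end{enumerate}
\end{lemma}

\subsection{Algebraic definitions}

Let $\bA$ be a nonzero finitely presented associative algebra with unit over $\bF$. Let $\cE\subseteq\bA$ be a finite set of nonzero idempotents that contains $1$, and contains $1-\epsilon$ for each $\epsilon\in\cE\setminus\{1\}$.

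\begin{definition}
A \emph{rank assignment} is a map $\theta:\cE\to(0,1]$ with $\theta(1)=1$ and $\theta(\epsilon)+\theta(1-\epsilon)=1$ for $\epsilon\ne1$. We put $\theta(0)=0$.
\begin{enumerate}[(i)]
\item $\theta$ is \emph{realizable} if it is a limit of maps $\epsilon\mapsto\frac1d\rank\pi(\epsilon)$, where each $\pi$ is a unital representation of $\bA$ on some $\bF^d$.
\item $\theta$ is \emph{refutable} if there are $\epsilon_1,\ldots,\epsilon_N\in\cE$ and matrices $A\in\bA^{m\times N}$, $B\in\bA^{N\times m}$ such that
\begin{equation}
\label{Eq_Refute}
A\,\diag(\epsilon_1,\ldots,\epsilon_N)\,B=I_m\qquad\text{and}\qquad\sum_{j=1}^N\theta(\epsilon_j)<m .
\end{equation}
\end{enumerate}
\end{definition}

The matrix identity in \eqref{Eq_Refute} forces $\sum_j\rank\pi(\epsilon_j)\ge md$ in every representation. So a refutable assignment is one that violates a rank inequality of the algebra. No bound is placed on $m$, on $N$, or on the degrees of the entries of $A$ and $B$.

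\section{Results}
\label{Sec_Results}

\subsection{Results for zero-error coding}

In our graphs the $2L$ vertices are divided into $L$ pairs, and the two vertices of a pair are joined by arcs in both directions. The encoder can therefore send just the index of the pair of each source letter. This scheme has rate $\log L$.

\begin{theorem}[Optimality of the simple scheme]
\label{Thm_Main}
There is a directed graph $D$ on $2L$ vertices, and a family of full support distributions $P_{\sigma,\gamma}$ that is affine in $(\sigma,\gamma)\in(0,1)^2$, with the following properties.
\begin{enumerate}[(a)]
\item $R^*(P_{\sigma,\gamma})\le\log L$, with equality if and only if
\begin{equation}
\label{Eq_Polygon}
(r+1)\,\sigma\le1+\binom{r+1}{2}\gamma\qquad\text{for every integer }r\ge1 .
\end{equation}
\item For real $t>1$, let $P_t=P_{\sigma,\gamma}$ with $\sigma=\frac{2}{t+1}$ and $\gamma=\frac{2}{t(t+1)}$. Then $R^*(P_t)=\log L$ if and only if $t$ is an integer.
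\end{enumerate}
\end{theorem}

\begin{corollary}[No formula]
\label{Cor_Formula}
For the graph of Theorem~\ref{Thm_Main}, neither $P\mapsto R^*(P)$ nor $P\mapsto C(D,P)$ is finite-letter.
\end{corollary}

The corollary concerns one graph. It thus excludes formulas that are tailored to the graph, and it does not require the cardinality bounds or the constants in a formula to be computable. Note that $H(X|Y)=0$ under both channels, so the rate would be zero if the decoder knew $s$. The separated sets are also the zero-error codes of the compound channel $\{W_1,W_2\}$. Hence the zero-error capacity of this channel with a given input composition has no finite-letter formula either.

\begin{corollary}[Relay network]
\label{Cor_Relay}
For the channels of the same graph, the set of all $(P,R_A,R_B,R_C)$ such that $(R_A,R_B,R_C)$ lies in the exchange region for $P$ is not finite-letter.
\end{corollary}

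\subsection{Results for finitely presented algebras}

Theorem~\ref{Thm_Main} is obtained by applying the next theorem to a pair of commuting matrices.

\begin{theorem}[From algebras to sources]
\label{Thm_Algebra}
For every $(\bA,\cE)$ there is a directed graph $D$ on $2L$ vertices, and an affine map $\theta\mapsto P_\theta$ from rank assignments to full support distributions, such that $R^*(P_\theta)\le\log L$ for all $\theta$ and the following hold.
\begin{enumerate}[(a)]
\item If $\theta$ is realizable, then $R^*(P_\theta)=\log L$.
\item If $\theta$ is refutable, then $R^*(P_\theta)<\log L$.
\end{enumerate}
\end{theorem}

The graph depends only on $(\bA,\cE)$. It must therefore serve all the identities \eqref{Eq_Refute} at once, and the complexity of an identity affects only the code. The graph is very large, and we have not tried to reduce it.

\section{From algebras to sources: Proof of Theorem~\ref{Thm_Algebra}}
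\label{Sec_Algebra}

\subsection{The graph and the source}

Choose a finite set $\Lambda\subseteq\bA$ containing $\{0\}\cup\cE$ such that $\bA$ is presented by the generators $\Lambda$, with $1$ as the unit, and the valid equations $\lambda+\mu=\nu$ and $\lambda\mu=\nu$ among them. To obtain such a set, take a finite presentation, add the elements of $\{0\}\cup\cE$ as generators, and include the value of every subexpression of every relation. Let $\Lambda_2$ be the $\bF$-span of the products $\lambda\mu$ with $\lambda,\mu\in\Lambda$. It is finite and contains $\Lambda$.

Put $w=18$, $\cT=\Lambda^w$ and $k=2|\cT|$. The $k$ coordinates of $\bA^k$ are indexed by $\cT\times\{\rin,\rout\}$. Each letter $x$ carries an idempotent matrix $p_x\in\bA^{k\times k}$ and a weight $\rho(x)\in(0,1)$. There are three kinds of letters.
\begin{enumerate}[(i)]
\item A \emph{basic letter} is a pair $(a,b)$ of a column $a\in\Lambda_2^{k\times1}$ and a row $b\in\Lambda_2^{1\times k}$ such that $\epsilon=ba$ lies in $\cE$ and $a\epsilon=a$. Its idempotent is $ab$ and its weight is $\theta(\epsilon)/k$.
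\item An \emph{address letter} is a pair $(u,v)$ of a column $u\in\bF^{2\times1}$ and a row $v\in\bF^{1\times2}$ with $vu=1$. Its idempotent is $uv\otimes I_{k/2}$ and its weight is $1/2$.
\item Each letter $x$ of these two kinds has a new letter as its \emph{partner}, with idempotent $I_k-p_x$ and weight $1-\rho(x)$.
\end{enumerate}
Let $L$ be the number of pairs of partners, and let $\cX$ be the set of all $2L$ letters. The arcs of $D$ are the pairs $(x,x')$ with $x\ne x'$ and $p_xp_{x'}=0$. The source distribution is
$$P_\theta(x)=\rho(x)/L .$$
Partners are joined in both directions, so $R^*(P_\theta)\le\log L$. The weight of a word is the product of the weights of its letters, and $\rho(\cC)$ denotes the total weight of a set of words.

\subsection{Proof of part (a)}

Let $\pi$ be a representation on $\bF^d$, applied to matrices entry by entry. For a basic letter we have $ab=a\epsilon b$ and $\epsilon=b(ab)a$, so $\rank\pi(ab)=\rank\pi(\epsilon)$. An address letter has rank $kd/2$, and the ranks of two partners add up to $kd$. So when $\theta$ is realizable, $\rho$ is a limit of the maps $x\mapsto\rank\pi(p_x)/(kd)$.

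Let $\cC\subseteq\cX^n$ be separated. The matrices $\pi(p_{x_1})\otimes\cdots\otimes\pi(p_{x_n})$, for $x^n\in\cC$, are idempotent. The product of any two distinct ones is zero in both orders. Their ranks therefore add up to at most $(kd)^n$. Passing to the limit with $\cC$ fixed gives $\rho(\cC)\le1$.

Every class of a zero-error encoder thus has probability at most $L^{-n}$. Hence $\mathbb{E}|\phi(X^n)|\ge H(\phi(X^n))\ge n\log L$. \hfill\rule{2.1mm}{2.1mm}

\subsection{Proof of part (b)}

We use three lemmas. The first reduces the problem to finding a triangular sequence of weight more than one. The second breaks the identity \eqref{Eq_Refute} into steps of bounded size. The third arranges these steps on a binary cube, so that each step can be written as a word.

\begin{lemma}
\label{Lem_Triangular}
If some triangular sequence has total weight greater than $1$, then $R^*(P_\theta)<\log L$.
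\end{lemma}

\begin{IEEEproof}
Let $c_1,\ldots,c_K$ be such a sequence, of total weight $\Gamma>1$. Its words are distinct because $D$ has no loops. Group the concatenations $c_{i_1}\cdots c_{i_J}$ according to $i_1+\cdots+i_J$. If two different index tuples have the same sum, each exceeds the other in some place. So each group is separated. There are at most $JK$ groups, and their total weight is $\Gamma^J$. For large $J$ we obtain a separated set $\cC\subseteq\cX^n$ with $\rho(\cC)>1$.

Consider the concave function
$$G(Q)=C(D,Q)+\sum_xQ(x)\log\rho(x).$$
Let $U$ be distributed on $\cC$ in proportion to weight. Lemma~\ref{Lem_Folklore}(a) gives $G(Q_U)\ge\frac1n\log\rho(\cC)>0$.

Each pair of partners is a separated set. By Lemma~\ref{Lem_Folklore}(a) again, $C(D,Q)$ is at least the conditional entropy of a letter given its pair. Therefore
$$G(Q)\ge-\sum_{\text{pairs }l}Q(l)\sum_{x\in l}Q(x|l)\log\frac{Q(x|l)}{\rho(x)} .$$
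Since $P_\theta(x|l)=\rho(x)>0$, the right side is $O(\|Q-P_\theta\|^2)$ near $P_\theta$.

For small $\eta>0$, the vector $Q_\eta=(P_\theta-\eta Q_U)/(1-\eta)$ is a distribution at distance $O(\eta)$ from $P_\theta$. By concavity,
$$G(P_\theta)\ge\eta\,G(Q_U)+(1-\eta)\,G(Q_\eta)\ge\eta\,G(Q_U)-O(\eta^2),$$
which is positive for small $\eta$. Finally, $G(P_\theta)=\log L-R^*(P_\theta)$ by Lemma~\ref{Lem_Folklore}(b).
\end{IEEEproof}

\medskip
\noindent\textbf{Short equations:} Fix $A$, $B$ and $\epsilon_1,\ldots,\epsilon_N$ satisfying \eqref{Eq_Refute}. A \emph{term} is a formal expression built from symbols $\xi_1,\ldots,\xi_m$ and $o$ by the operations $z+z'$ and $\lambda z$, where $\lambda\in\Lambda$. The symbol $o$ stands for zero. Since $\Lambda$ generates $\bA$, we can choose for each $j$ a term $\zeta_j$ that spells out $\sum_iB_{ji}\xi_i$.

Let $Z$ be a finite set of terms that is closed under taking subterms and contains $o$, the $\xi_i$ and the $\zeta_j$. A \emph{short equation} is an expression
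$$\lambda_1[z_1]+\lambda_2[z_2]+\lambda_3[z_3],\qquad\lambda_i\in\Lambda,\ z_i\in Z .$$
It represents an element of the free left $\bA$-module with basis $\{[z]:z\in Z\}$, and we think of it as being set equal to zero. Summands with coefficient zero are not written.

Each term of $Z$ other than the $\xi_i$ has one \emph{defining equation}. For $o$, $z+z'$ and $\lambda z$ these are, respectively,
$$[o],\qquad[z+z']+[z]+[z'],\qquad[\lambda z]+\lambda[z].$$
There are $|Z|-m$ of them. We also take the $N$ \emph{extra equations} $\epsilon_j[\zeta_j]$. An \emph{inference} produces a short equation $F_0$ from short equations $F_1,\ldots,F_q$, with $q\le5$, provided that $F_0=\sum_{i=1}^q\lambda_iF_i$ in the free module for some $\lambda_i\in\Lambda$.

\begin{lemma}
\label{Lem_Short}
The set $Z$ can be chosen, with $|Z|$ a power of two, so that every equation $[z]$, $z\in Z$, is obtained from the defining and extra equations by finitely many inferences.
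\end{lemma}

\begin{IEEEproof}
Write $z\sim z'$ if $[z]+[z']$ can be obtained for some $Z$. Enlarging $Z$ preserves derivations, and $\sim$ is an equivalence relation. It respects addition, by an inference from the two hypotheses and two defining equations. It respects multiplication by $\lambda$, by an inference from the hypothesis and two defining equations.

Each of the following relations is obtained by one inference from the defining equations of the compound terms and the symbol $o$ displayed in it:
\begin{gather*}
z+z'\sim z'+z,\qquad(z+z')+z''\sim z+(z'+z''),\qquad z+o\sim z,\qquad z+z\sim o,\\
1z\sim z,\qquad\lambda(z+z')\sim\lambda z+\lambda z',\\
\nu z\sim\lambda z+\mu z\ \text{ if }\nu=\lambda+\mu,\qquad\nu z\sim\lambda(\mu z)\ \text{ if }\nu=\lambda\mu .
\end{gather*}
The distributive law uses five premises, and the others use at most four. By the choice of $\Lambda$, the terms modulo $\sim$ form a left $\bA$-module.

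The extra equations give $\epsilon_j\zeta_j\sim o$. In this module, \eqref{Eq_Refute} then gives $\xi_i=\sum_jA_{ij}\epsilon_j\zeta_j=0$ for every $i$. Choose $Z$ large enough for the $m$ derivations of $\xi_i\sim o$. Then add terms one at a time, keeping it closed under subterms, until its size is a power of two. The equations $[\xi_i]$ can be obtained within $Z$. Every other $[z]$ follows from its defining equation, by induction on the length of $z$.
\end{IEEEproof}

\medskip
\noindent\textbf{Cells:} Fix such a set $Z$, and identify it with $\{0,1\}^\ell$. An \emph{address} is a tuple $\bz=(z_1,\ldots,z_w)\in Z^w$. It is also a string of $M=w\ell$ bits, divided into $w$ \emph{positions} of $\ell$ bits each. A \emph{cell} is a pair $(\tau,\bz)$ of a row $\tau\in\cT$ and an address. It stands for the equation in which $z_i$ has the coefficient $\tau_i$, where every term now has a separate copy in each position. Let $\delta_i\in\cT$ be the row with $1$ in position $i$ and $0$ elsewhere.

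A \emph{placement} of a short equation is a cell that carries its three coefficients and terms in three distinct positions, and has zero coefficients elsewhere. We declare the following cells to be \emph{inputs}, each with a \emph{cost} $\kappa\in\cE$:
\begin{itemize}
\item one placement of each defining equation, with $\kappa=1$;
\item one placement of each extra equation $\epsilon_j[\zeta_j]$, with $\kappa=\epsilon_j$;
\item the cells $(\delta_1+\delta_i,(z,\ldots,z))$ for $z\in Z$ and $2\le i\le w$, with $\kappa=1$.
\end{itemize}
If a cell is listed more than once, we keep one listing. Every input satisfies $\kappa\tau=\tau$. All other cells are given the cost $\kappa=0$. By \eqref{Eq_Refute},
\begin{equation}
\label{Eq_Cost}
\sum_{\text{cells}}\theta(\kappa)\le|Z|-m+\sum_{j}\theta(\epsilon_j)+(w-1)|Z|<w|Z| .
\end{equation}

We list cells one after another, without repetition, for as long as one of the following rules gives a new cell. The listed cells are called \emph{derived}. A cell $(\tau,\bz)$ may be added in three cases.
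\begin{enumerate}[(R1)]
\item It is an input.
\item $\tau=\sum_{\tau'}b_{\tau'}\tau'$ with $b_{\tau'}\in\Lambda_2$, where the sum is over cells $(\tau',\bz)$ that are already listed.
\item A cell $(\tau,\bz')$ is already listed, $\bz'$ differs from $\bz$ in exactly one bit, and this bit lies in a position $i$ with $\tau_i=0$.
\end{enumerate}

\begin{lemma}
\label{Lem_Cells}
The cell $(\delta_i,\bz)$ is derived for every position $i$ and every address $\bz$.
\end{lemma}

\begin{IEEEproof}
By (R3), the terms in positions with coefficient zero can be changed freely. Together with (R2) and the third kind of input, this shows that $(\delta_i+\delta_j,\bz)$ is derived whenever $i\ne j$ and $z_i=z_j$.

\begin{claim}
Suppose that an inference produces $F_0$ from $F_1,\ldots,F_q$, and take placements of these equations in pairwise disjoint positions. If the placements of $F_1,\ldots,F_q$ are derived, so is that of $F_0$.
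\end{claim}

To prove the claim, use (R3) to give all the placements a common address $\bz$. Let their rows be $\tau^{(0)},\ldots,\tau^{(q)}$. The row $\tau^{(0)}+\sum_{i\ge1}\lambda_i\tau^{(i)}$ has entries in $\Lambda_2$. For each term $z$, its entries in the positions that hold $z$ add up to zero, because $F_0+\sum_{i\ge1}\lambda_iF_i=0$. It is therefore a combination, with coefficients in $\Lambda_2$, of rows $\delta_i+\delta_j$ with $z_i=z_j$. Since $\Lambda_2$ is closed under addition, (R2) shows that $(\tau^{(0)},\bz)$ is derived. This proves the claim.

If one placement of an equation is derived, then all its placements are. To see this, apply the claim twice with $q=1$, passing through a placement that is disjoint from the two given ones. As $w=18$, there is room for the six equations of any inference. So all placements of all the equations obtained in Lemma~\ref{Lem_Short} are derived. The cell $(\delta_i,\bz)$ is a placement of $[z_i]$.
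\end{IEEEproof}

\medskip
\noindent\textbf{The words:} We now write down a triangular sequence. Each word consists of one basic letter followed by $M$ address letters, one for each bit of an address.

Let $\one_{\tau,\rin}$ and $\one_{\tau,\rout}$ be the standard columns of $\bA^k$. Let $u_0,u_1$ be the standard columns of $\bF^2$, and let $v_0,v_1$ be their transposes. A bit $\beta$ is \emph{spelled} by the address letter $(u_\beta,v_\beta)$. The sequence has three groups, in the following order.

\noindent\underline{Group I:} For each cell $(\tau,\bz)$ that is not derived, take the basic letter $(\one_{\tau,\rout},\one_{\tau,\rout}^T)$ and spell $\bz$. Also, for each cell $(\tau,\bz)$ of cost $\kappa\ne1$, take the basic letter $((1-\kappa)\one_{\tau,\rin},\,(1-\kappa)\one_{\tau,\rin}^T)$ and spell $\bz$. These words may be put in any order.

\noindent\underline{Group II:} Let $a_i$ be the column whose entries at $(\tau,\rin)$ and $(\tau,\rout)$ both equal $\tau_i$, for every $\tau\in\cT$. For each position $i$ and each $z\in Z$, take the basic letter $(a_i,\one_{\delta_i,\rout}^T)$. Spell $z$ in position $i$, and use $(u_0+u_1,v_0)$ at all other bits. These words may also be put in any order.

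\noindent\underline{Group III:} There is one word for each derived cell $(\tau,\bz)$, and these words are put in the \emph{reverse} of the order of derivation. The basic letter is $(\one_{\tau,\rout},b)$, where $b$ depends on the rule that added the cell:
$$b=\begin{cases}
\one_{\tau,\rout}^T+\kappa\,\one_{\tau,\rin}^T&\text{for (R1)},\\
\one_{\tau,\rout}^T+\sum_{\tau'}b_{\tau'}\one_{\tau',\rout}^T&\text{for (R2)},\\
\one_{\tau,\rout}^T&\text{for (R3)}.
\end{cases}$$
The address letters spell $\bz$, with one exception. For (R3), the letter $(u_\beta,v_\beta)$ at the changed bit is replaced by $(u_\beta,v_0+v_1)$.

All these pairs are letters of $\cX$. The product $ba$ equals $1$, except in the second part of Group I, where it equals $1-\kappa$.

\medskip
\noindent\textbf{The sequence is triangular:} Define the \emph{column of a word} as the Kronecker product of the columns of its letters, and define its \emph{row} in the same way. Their coordinates are the triples $(\tau,\rin,\bz)$ and $(\tau,\rout,\bz)$, two for each cell. The row of a word $c$ times the column of a word $c'$ is
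$$(ba')\prod_{j=1}^{M}\bigl(v^{(j)}u'^{(j)}\bigr).$$
All factors after the first lie in $\bF$. So if this product is zero, one of its factors is zero. The two letters at that place are then distinct, and their idempotents have product zero. Hence $c\to c'$. It remains to show that the row of each word annihilates the columns of all earlier words.

Each column in Groups I and III is supported on a single coordinate. The column of the word $(i,z)$ of Group II has the entry
\begin{equation}
\label{Eq_Column}
\tau_i\,1\{z_i=z\}
\end{equation}
at both coordinates of the cell $(\tau,\bz)$. There are three cases.

\noindent\underline{\emph{Case 1}: The row is in Group I.} It is supported on the same coordinate as its own column. Different words of Group I use different coordinates.

\noindent\underline{\emph{Case 2}: The row is that of the word $(i,z)$ of Group II.} It is the unit row at $(\delta_i,\rout,\bz)$, where $\bz$ has $z$ in position $i$ and zero bits elsewhere. This cell is derived by Lemma~\ref{Lem_Cells}, so no column of Group I uses that coordinate. By \eqref{Eq_Column}, every other column of Group II vanishes there.

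\noindent\underline{\emph{Case 3}: The row is that of the cell $(\tau,\bz)$ in Group III.} It is supported on the $\rout$-coordinates of this cell and of cells derived before it. For (R1) it has, in addition, the entry $\kappa$ at $(\tau,\rin,\bz)$. It therefore annihilates the columns of Group I, since $\kappa(1-\kappa)=0$. It also annihilates the earlier columns of Group III, which belong to cells derived after it. By \eqref{Eq_Column}, its product with the column of the word $(i,z)$ of Group II is
$$\begin{array}{ll}
(\tau_i+\kappa\tau_i)\,1\{z_i=z\}&\text{for (R1)},\\[2pt]
\bigl(\tau_i+\sum_{\tau'}b_{\tau'}\tau'_i\bigr)\,1\{z_i=z\}&\text{for (R2)},\\[2pt]
\tau_i\bigl(1\{z_i=z\}+1\{z'_i=z\}\bigr)&\text{for (R3)}.
\end{array}$$
In characteristic two, the first is zero because $\kappa\tau=\tau$, and the second is zero by the rule (R2). The third is zero because either $\tau_i=0$ or $z_i=z'_i$.

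\medskip
\noindent\textbf{The total weight:} A word with basic letter $(a,b)$ has weight $\theta(ba)/(k2^M)$, and there are $k2^M/2$ cells. We add up the numerators. The first part of Group I and Group III together contribute $1$ for each cell. The second part of Group I contributes $1-\theta(\kappa)$ for each cell. Group II contributes $w|Z|$. The total weight is therefore
$$1+\frac{1}{k2^M}\Bigl(w|Z|-\sum_{\text{cells}}\theta(\kappa)\Bigr),$$
which exceeds $1$ by \eqref{Eq_Cost}. Lemma~\ref{Lem_Triangular} now gives $R^*(P_\theta)<\log L$. \hfill\rule{2.1mm}{2.1mm}

\begin{remark}
\label{Rem_Undirected}
The rows annihilate earlier columns but, in general, not later ones. Lemma~\ref{Lem_Triangular} repairs this by fixing a sum of indices, as in Example~\ref{Ex_Weight}. The two directions of separation are then obtained at different coordinates. For a single known channel the graph is undirected, and both directions would be needed at the same coordinate. We do not know how to achieve this.
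\end{remark}

\section{Commuting matrices: Proofs of Theorem~\ref{Thm_Main} and Corollaries~\ref{Cor_Formula}--\ref{Cor_Relay}}
\label{Sec_Main}

Let $\bA$ have the generators $g,h,g',h',e,f$ and the relations
\begin{equation}
\label{Eq_Relations}
gh=hg,\qquad e^2=e,\qquad f^2=f,\qquad ge=he=0,\qquad gg'+hh'+f=1 .
\end{equation}
In a representation, the image of $e$ lies in the common kernel of the commuting matrices $g$ and $h$. The images of $g$, $h$ and $f$ span the whole space. Let $\cE=\{1,e,1-e,f,1-f\}$. The representation $V_4$ below shows that these five idempotents are nonzero and distinct. A rank assignment is thus a point $(\sigma,\gamma)=(\theta(e),\theta(f))\in(0,1)^2$.

\begin{lemma}
\label{Lem_Realize}
If $(\sigma,\gamma)$ satisfies \eqref{Eq_Polygon}, then it is realizable.
\end{lemma}

\begin{IEEEproof}
For $n\ge1$ let $V_n=\bF[g,h]/(g,h)^n$, which has dimension $n(n+1)/2$. Let $g$ and $h$ act by multiplication. In the monomial basis, let $e$ project onto the monomials of degree $n-1$, and let $f$ project onto the constants. Let $g'$ divide a monomial by $g$ when possible, and send it to zero otherwise. Let $h'$ send $h^j$ to $h^{j-1}$ for $j\ge1$, and send all other monomials to zero. Then \eqref{Eq_Relations} holds, and the normalized ranks of $e$ and $f$ are
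$$\theta_n=\Bigl(\frac{2}{n+1},\,\frac{2}{n(n+1)}\Bigr).$$
Replacing $e$ by $0$ in $V_1$ gives the point $(0,1)$.

By taking direct sums and limits, we can realize every rank assignment in the closed convex hull of these points. The hull contains $(0,0)=\lim_n\theta_n$, and hence all points $(0,\gamma)$ with $0\le\gamma\le1$.

Given $(\sigma,\gamma)$, choose $r\ge1$ so that $\gamma$ lies between the second coordinates of $\theta_{r+1}$ and $\theta_r$. Both these points satisfy the $r$th inequality of \eqref{Eq_Polygon} with equality. So $(\sigma,\gamma)$ lies on the horizontal segment from $(0,\gamma)$ to the segment that joins them, and it belongs to the hull.
\end{IEEEproof}

\begin{lemma}
\label{Lem_Refute}
If $(\sigma,\gamma)$ violates \eqref{Eq_Polygon}, then it is refutable.
\end{lemma}

\begin{IEEEproof}
Suppose that the $r$th inequality fails. Let $s_1,\ldots,s_r$ be the standard columns of $\bA^{r\times1}$, and put $s_0=s_{r+1}=0$. Let $\cN$ be the right submodule generated by the columns
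\begin{equation}
\label{Eq_Generators}
s_jg+s_{j+1}h\quad(0\le j\le r),\qquad\qquad s_jg^if\quad(j\ge1,\ i\ge0,\ i+j\le r).
\end{equation}
The first family comes from the Hilbert--Burch matrix of the ideal $(g,h)^r$. We show that $\cN=\bA^{r\times1}$.

Modulo $\cN$ we have $s_jg\equiv s_{j+1}h$ for $0\le j\le r$, and these congruences may be multiplied on the right. Call $s_jg^ah^b$ a monomial column of degree $a+b$. Since $g$ and $h$ commute, we can trade its factors $h$ for factors $g$ while lowering $j$. So a monomial column of degree $i$ is congruent to $0$ or to some $s_jg^i$ with $j\ge1$. If $i+j>r$, trading in the other direction gives
$$s_jg^i\equiv s_{r+1}\,g^{\,i+j-r-1}h^{\,r+1-j}=0 .$$
In particular, all monomial columns of degree $r$ lie in $\cN$.

Suppose that all monomial columns of degree $i+1$ lie in $\cN$. For $i+j\le r$, the last relation of \eqref{Eq_Relations} gives
$$s_jg^i=(s_jg^{i+1})\,g'+(s_jg^ih)\,h'+s_jg^if\in\cN .$$
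So all monomial columns of degree $i$ lie in $\cN$. By downward induction, $s_1,\ldots,s_r\in\cN$.

The $r+1$ columns of the first family in \eqref{Eq_Generators} are unchanged by right multiplication with $1-e$. The $\binom{r+1}{2}$ columns of the second family are unchanged by right multiplication with $f$. Let $A$ be the matrix of all these columns, and let $\epsilon_j$ be $1-e$ or $f$ accordingly. Since the columns generate $\bA^{r\times1}$, there is a matrix $B$ with $A\diag(\epsilon_j)B=I_r$. Finally,
$$\sum_j\theta(\epsilon_j)=(r+1)(1-\sigma)+\binom{r+1}{2}\gamma<r,$$
because the $r$th inequality fails.
\end{IEEEproof}

\medskip
{\em Proof of Theorem~\ref{Thm_Main}:} Part (a) follows from Theorem~\ref{Thm_Algebra} and Lemmas~\ref{Lem_Realize} and~\ref{Lem_Refute}. For part (b), substitute the given values of $\sigma$ and $\gamma$ in \eqref{Eq_Polygon} and multiply by $t(t+1)$. The $r$th inequality becomes $2(r+1)t\le t(t+1)+r(r+1)$, that is,
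$$(t-r)(t-r-1)\ge0 .$$
For $t>1$, this holds for all integers $r\ge1$ exactly when $t$ is an integer. \hfill\rule{2.1mm}{2.1mm}

\medskip
{\em Proof of Corollary~\ref{Cor_Formula}:} The entries of $P_t$ are rational functions of $t$. If $R^*$ were finite-letter, then so would be the set
$$\{t>1:R^*(P_t)=\log L\}=\{2,3,4,\ldots\}.$$
This contradicts Wilkie's theorem. The entropy $H(P)$ is finite-letter, so the statement for $C(D,\cdot)$ follows from Lemma~\ref{Lem_Folklore}(b). \hfill\rule{2.1mm}{2.1mm}

\medskip
{\em Proof of Corollary~\ref{Cor_Relay}:} The output of node B is a function of $Y^n$ and the message of node A. So the encoder of A is a zero-error encoder for the side information problem, and $R_A\ge R^*(P)$. Conversely, A can use any such encoder, B can send $Y^n$, and the relay can broadcast both messages. Thus $R^*(P)$ is the infimum of $R_A$ over the exchange region. A finite-letter description of the region would make $R^*$ finite-letter, contrary to Corollary~\ref{Cor_Formula}. \hfill\rule{2.1mm}{2.1mm}

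\section{Conclusion}
\label{Sec_Conclusion}

We showed that zero-error source coding has no single-letter characterization when the decoder does not know which of two memoryless channels produced its side information. The same is true of the Sperner capacity within a type, and of zero-error exchange through a relay for such sources. The reason is that one finite source can reflect all the rank inequalities among given idempotents of a finitely presented algebra, and two commuting matrices already satisfy infinitely many independent ones.

Two questions remain open. The first is whether Theorem~\ref{Thm_Algebra} holds for undirected graphs, which would rule out a formula for the complementary graph entropy itself. The second is whether $R^*(P)$ can be approximated by an algorithm. Our result does not exclude this, because the saving guaranteed by our codes decreases with the length of the derivation.

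\appendices

\section{The optimal rate and Sperner capacity}

{\em Proof of Lemma~\ref{Lem_Folklore}, part (a):} A Cartesian product of separated sets is separated. Taking products of nearly optimal sets for two distributions, in suitable proportions, proves concavity. The typical sequences of $J$ independent copies of $U$ form a separated subset of $\cX^{nJ}$. Its size is $2^{J(H(U)-o(1))}$, and the types of its words tend to $Q_U$. This gives the second statement.

{\em Proof of part (b):} Consider a zero-error encoder $\phi$, whose classes are separated. Let $Q_c$ be the average marginal of $X^n$ given $\phi(X^n)=c$. These distributions average to $P$. By part (a),
$$H(X^n|\phi(X^n))\le n\sum_c\Pr\{\phi(X^n)=c\}\,C(D,Q_c)\le nC(D,P).$$
Hence $\mathbb{E}|\phi(X^n)|\ge H(\phi(X^n))\ge n(H(P)-C(D,P))$.

For achievability, fix a small $\delta>0$. For arbitrarily large $n$, there is a separated set of size at least $2^{n(C(D,P)-\delta)}$ whose words have a single type $T$ within $\delta$ of $P$. Its images under permutations of the coordinates are separated. Choosing permutations at random and applying the union bound, we can partition the type class of $T$ into at most $2^{n(H(T)-C(D,P)+2\delta)}$ separated sets.

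Suppose that the source word $x^n$ has type within $\delta$ of $P$. It can be changed on a set $S$ of at most $\delta n$ coordinates into a word $\hat x^n$ of type $T$. The encoder sends the index of the part containing $\hat x^n$, the set $S$, and the letters of both words on $S$. If two distinct source words give the same message, their changed words are distinct, lie in the same part, and agree on $S$. The changed words are therefore separated outside $S$, and so are the source words.

Every other source word is sent in full, and one prefix bit distinguishes the two cases. The second case has vanishing probability. Letting $n\to\infty$ and then $\delta\to0$ gives $R^*(P)\le H(P)-C(D,P)$. \hfill\rule{2.1mm}{2.1mm}

\end{document}
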